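\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{defn}[subsection]{Definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newenvironment{rem}{\smallskip\noindent\refstepcounter{subsection}%
{\bf\thesubsection}~~{\sc Remark.}}{\smallskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\vir}{\mathit{vir}}
\newcommand{\Vir}{\mathit{Vir}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large\bf Geodesics and Poisson pairs on the Virasoro group:\\
a short proof of the Khesin--Misio\l ek theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khesin and Misio\l ek proved that the Korteweg--de Vries, Camassa--Holm
and Hunter--Saxton equations are geodesic flows on the Virasoro group or
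on its quotient by rotations, that they are bihamiltonian for the
Lie--Poisson bracket and a frozen copy of it, and that their freezing
points represent all three types of Poisson pairs of codimension two.

We give a short proof of the whole result. The second Hamiltonian is
derived, for the three equations at once, from the rule for
differentiating a Wronskian. The three types are read off from one linear
ordinary differential operator, without the classification of Virasoro
orbits.
\end{abstract}

\section{Introduction}

An evolution equation that is Hamiltonian in two compatible ways usually
has a whole hierarchy of first integrals. Three well-known examples on
the circle are the Korteweg--de Vries (KdV) equation
\begin{equation}\label{KdV}
v_t=-3vv_x+bv_{xxx},
\end{equation}
the Camassa--Holm (CH) equation \cite{ch}
\begin{equation}\label{CH}
v_t-v_{txx}=-3vv_x+2v_xv_{xx}+vv_{xxx}+bv_{xxx},
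\end{equation}
and the Hunter--Saxton (HS) equation \cite{hs}
\begin{equation}\label{HS}
v_{txx}=-2v_xv_{xx}-vv_{xxx}.
\end{equation}
The first two are Euler equations, in the sense of Arnold \cite{arn}, on
the Virasoro group \cite{ok,mi}. Khesin and Misio\l ek \cite{km} placed
the third on a homogeneous space of that group. They also showed that all
three get their second Poisson bracket by freezing the first one at a
point, and that no other type of freezing point has an orbit of the least
possible codimension. Their main result is divided among several
statements. We collect these in Theorem \ref{main} and prove all of them.

\medskip

In Section 3 we find the geodesics by taking a first variation, which
does not require the energy to be nondegenerate. This way around the
Hamiltonian reduction of \cite{km} is due to T\i\u{g}lay and Vizman
\cite{tv}. We only shorten it by using the cross-section $\varphi(0)=0$,
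familiar from the work of Lenells \cite{le}.

Section 4 contains the main new step. The second Hamiltonians of the three
equations are classical \cite{ga,ch,hz}. The usual proof, followed in
\cite{km}, starts from a given cubic functional, computes its variational
derivative, and compares the resulting equation with the Euler equation
term by term. We use instead the identity
$(v_xw-vw_x)_x=v_{xx}w-vw_{xx}$. It produces the functional and proves
the bihamiltonian property in the same step. No variational derivative is
computed, and the expanded form of the equation is not used. To our
knowledge this argument has not appeared before.

In Section 5 we classify the freezing points. In \cite{km} this is
deduced from the enumeration of all Virasoro orbits. The known proofs of
that enumeration use either developing maps and the universal cover of
$SL_2(\R)$, or normal forms of vector fields with zeros; see
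\cite{lp,seg,kir,wit,bfp} and the recent accounts \cite{am,max}. We need
neither, because the codimension of an orbit can be computed directly.
The ingredients of the computation are classical: stabilizing vector
fields, their description by products of solutions of Hill's equation,
and their quadratic first integral go back to Lazutkin--Pankratova
\cite{lp} and Kirillov \cite{kir}. At zero central charge we replace the
usual integral invariants (see \cite{kir} or \cite[\S 7.1.1]{ob}) by a
monotonicity argument, which covers arbitrary sets of zeros.

The Appendix, on normal forms, is not used in the proof of the theorem.
Apart from the standard formulas for the Virasoro group recalled in
Section 2, we quote only the Maurer--Cartan equation and the Fredholm
alternative for ordinary differential operators.

\section{The Virasoro setting and the main theorem}

Functions on $S^1=\R/2\pi\mathbb Z$ are smooth, and $\int$ without limits
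means $\int_{S^1}dx$. We identify vector fields and quadratic
differentials with their coefficients.

\begin{defn}
The {\rm Virasoro group} $\Vir$ consists of pairs $(\varphi,c)$, where
$\varphi$ is an orientation-preserving diffeomorphism of $S^1$ and
$c\in\R$, with the product
$$
(\psi,c')(\varphi,c)=\Big(\psi\circ\varphi,\;
c'+c-\tfrac12\int_{S^1}\log(\psi\circ\varphi)_x\;d\log\varphi_x\Big).
$$
Its Lie algebra is $\vir=C^\infty(S^1)\oplus\R$, with the commutator
$$
[(v,b),(w,c)]=\Big(v_xw-vw_x,\;\int vw_{xxx}\Big).
$$
The {\rm smooth dual} $\vir^*$ consists of pairs
$m=(u,a)\in C^\infty(S^1)\oplus\R$, acting by
$\langle m,(v,b)\rangle=\int uv+ab$.
\end{defn}

Put $\langle\ad^*_\xi m,\eta\rangle=\langle m,[\xi,\eta]\rangle$.
Integration by parts gives
\begin{equation}\label{J}
\ad^*_{(v,b)}m=(J_mv,\,0),\qquad J_mv=2uv_x+u_xv-av_{xxx}.
\end{equation}
The operator $J_m$ is skew-symmetric. The corresponding action of the
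group is \cite{kir,seg}
\begin{equation}\label{Ad}
(u,a)\mapsto\big(u(\varphi)\varphi_x^2-aS(\varphi),\;a\big),\qquad
S(\varphi)=\frac{\varphi_{xxx}}{\varphi_x}
-\frac32\,\frac{\varphi_{xx}^2}{\varphi_x^2}.
\end{equation}

\begin{defn}
The {\rm Poisson pair} with {\rm freezing point} $m_0\in\vir^*$ consists
of the brackets
$$
\{f,g\}_{LP}(m)=\langle m,[df,dg]\rangle,\qquad
\{f,g\}_0(m)=\langle m_0,[df,dg]\rangle
$$
on functions whose differentials are smooth maps $\vir^*\to\vir$. Its
{\rm codimension} is that of the coadjoint orbit of $m_0$, that is, the
codimension in $\vir^*$ of the tangent space
$\operatorname{im}J_{m_0}\oplus0$.
\end{defn}

The two brackets are compatible, since a shift of the origin turns
$\{\,,\}_{LP}$ into $\{\,,\}_{LP}+\lambda\{\,,\}_0$. The action
(\ref{Ad}) identifies pairs whose freezing points lie on one orbit.

For real $\alpha,\beta$ define the {\it energy} of $\xi=(v,b)\in\vir$ by
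$$
E(\xi)=\int\eps+\tfrac12b^2,\qquad
\eps=\tfrac12(\alpha v^2+\beta v_x^2).
$$
Thus $E(\xi)=\frac12\langle A\xi,\xi\rangle$, where
$A(v,b)=(\Lambda v,b)$ and $\Lambda=\alpha-\beta\partial_x^2$. Call
$(\alpha,\beta)$ {\it admissible} if $\alpha+\beta n^2\ne0$ for
$n=1,2,\dots$\footnote{This is implicit in \cite{km}, where $\Lambda$ is
inverted. Without it the metric is degenerate and the Hamiltonians are
not defined on $\vir^*$. Propositions \ref{var} and \ref{key} hold for
all $\alpha,\beta$.} The following notation lets us treat two cases
together.
\begin{itemize}
\item If $\alpha\ne0$, let $V=C^\infty(S^1)$ and let $K\subset\Vir$ be
the trivial subgroup.
\item If $\alpha=0$, let $V$ consist of the functions of mean zero and
let $K=\mathrm{Rot}(S^1)=\{(x+p,0)\}$.
\end{itemize}
For admissible parameters, Fourier series show that $\Lambda:V\to V$ is
invertible, that $\ker A$ is the Lie algebra of $K$, and that the image
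of $A$ is $L=V\oplus\R$. We write $\Vir/K$ for the space of cosets
$K\gamma$. The {\it velocity} of a path $\gamma(t)$ in $\Vir$ is
$\gamma_t\gamma^{-1}\in\vir$.

Finally, to a point $(u,a)$ with $a\ne0$ we attach Hill's
equation\footnote{The factor $2$, absent from the notation of \cite{km},
is needed for covariance under (\ref{Ad}).}
\begin{equation}\label{hill}
2ay_{xx}=uy,\qquad x\in\R.
\end{equation}
The shift $(Ty)(x)=y(x+2\pi)$ acts on its plane of solutions by the
{\it holonomy} $M$. Since Wronskians of solutions are constant,
$\det M=1$.

\begin{thm}\label{main}{\rm\cite{km}}
1) For admissible $(\alpha,\beta)$ the energy $E$ defines a
right-invariant metric on $\Vir/K$. A path in $\Vir$ projects to a
geodesic if and only if its velocity $(v,b)$ satisfies
\begin{equation}\label{euler}
\alpha(v_t+3vv_x)-\beta(v_{txx}+2v_xv_{xx}+vv_{xxx})-bv_{xxx}=0,
\qquad b_t=0.
\end{equation}
For $(\alpha,\beta)=(1,0)$ and $(1,1)$ one obtains KdV and CH on $\Vir$.
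For $(0,1)$ one obtains HS on $\Vir/\mathrm{Rot}(S^1)$, as a well-defined
equation on the classes $v(x)\sim v(x+p)+q$.

2) This system is bihamiltonian for the Poisson pair with freezing point
$(\alpha/2,\beta)$. Its phase space is $\vir^*$ if $\alpha\ne0$, and the
reduced space $L/K$ if $\alpha=0$.

3) Every Poisson pair has codimension at least $2$. The codimension
equals $2$ if and only if the freezing point $(u,a)$ lies in one of the
following three classes, each a union of coadjoint orbits:

\smallskip
a) $a\ne0$ and the holonomy has two distinct eigenvalues;

b) $a=0$ and $u$ has no zeros;

c) $a\ne0$ and the holonomy is a nontrivial Jordan block.

\smallskip\noindent
These classes are represented by the freezing points $(\frac12,1)$,
$(\frac12,0)$ and $(0,1)$ of CH, KdV and HS, respectively.
\end{thm}

\begin{rem}
In the numbering of the arXiv version of \cite{km}, part 1) comprises
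Theorems 2.3, 2.4, 3.6 and 4.7; part 2) is Theorem 5.5 together with the
HS case outlined in Remark 5.6; and part 3) is Theorem 6.2. The classes
are the orbit types used there. They are not single orbits, since $a$ and
$\operatorname{tr}M$ are invariants. Proposition \ref{normal} describes
more closely how a point is related to the representative of its class.
\end{rem}

\section{Geodesics of a possibly degenerate energy}

A geodesic is a critical point of the action $\int E\,dt$ among paths
with fixed ends. Critical points make sense even when $E$ is degenerate.

\begin{prop}\label{var}
A path in $\Vir$ with velocity $\xi$ is critical for
$\int_{t_0}^{t_1}E(\xi)\,dt$ if and only if $m=A\xi$ satisfies
\begin{equation}\label{EP}
m_t=-\ad^*_\xi m.
\end{equation}
\end{prop}

{\bf Proof.} For a variation $\gamma(t,\tau)$ with fixed ends put
$\eta=\gamma_\tau\gamma^{-1}$. The Maurer--Cartan equation
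\cite[\S38]{krm} reads $\xi_\tau=\eta_t-[\xi,\eta]$. Hence the derivative
of the action in $\tau$ is
$$
\int_{t_0}^{t_1}\langle m,\eta_t-[\xi,\eta]\rangle\,dt
=-\int_{t_0}^{t_1}\langle m_t+\ad^*_\xi m,\eta\rangle\,dt.
$$
Every path $\eta(t)=(w,c)$ vanishing at both ends occurs, namely for the
variation $(x+\tau w,\tau c)\,\gamma(t)$.~~$\square$

\medskip

{\bf Proof of Theorem \ref{main}, part 1).} By (\ref{J}), Equation
(\ref{EP}) says that $b_t=0$ and $u_t=-J_mv$, where
$u=\alpha v-\beta v_{xx}$ and $a=b$. This is (\ref{euler}), and the case
$\alpha\ne0$ is done.

Let $\alpha=0$. The integral in the group law vanishes when either factor
is a rotation. So multiplying a path on the left by $(x+p(t),0)$ changes
its velocity to $(v(x-p)+p_t,\,b)$, which has the same energy. Thus $E$
descends to $\Vir/K$, where it is nondegenerate because $\ker A$ is the
Lie algebra of $K$. Each coset has exactly one element with
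$\varphi(0)=0$, so that $\Vir=K\times(\Vir/K)$ as a manifold. The action
of a path depends only on its second component. Therefore a path is
critical exactly when its projection is, and Proposition \ref{var}
applies again.

It remains to pass to classes. Now $u=-\beta v_{xx}$, so the class of $v$
is the same thing as $u\in V$ up to rotation, and the equation is
$$
u_t=-2uv_x-u_x(v+b/\beta).
$$
The right-hand side has mean zero and commutes with rotations. Adding a
constant to $v$ or to $b$ changes it by a multiple of $u_x$, which is an
infinitesimal rotation. Hence the equation is well defined on classes.
For the representative $v+b/\beta$ it is exactly (\ref{HS}).~~$\square$

\section{The second Hamiltonian from a Wronskian}

Write $D_r$ for the derivative with respect to $v$ in the direction of a
function $r$, with $b$ fixed.

\begin{prop}\label{key}
Let $F=\int\big(v\eps+\frac b2v_x^2\big)$. For all $\xi=(v,b)$ and
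$\eta=(w,c)$,
$$
\langle A\xi,[\xi,\eta]\rangle=-D_{w_x}F.
$$
\end{prop}

{\bf Proof.} The density $\eps$ depends only on $v$ and $v_x$. So
$D_r\eps$ is, at each point, a linear combination of $r$ and $r_x$, and
$D_{v_x}\eps=\eps_x$. For the Wronskian $r=wv_x-vw_x$ we have
$r_x=wv_{xx}-vw_{xx}$, and therefore
$$
D_r\eps=w\,D_{v_x}\eps-v\,D_{w_x}\eps=(w\eps)_x-D_{w_x}(v\eps).
$$
Since $A\xi$ is the differential of $E$ at $\xi$, it follows that
$$
\langle A\xi,[\xi,\eta]\rangle=\int D_r\eps+b\int vw_{xxx}
=-D_{w_x}\int v\eps-b\int v_xw_{xx}=-D_{w_x}F.\quad\square
$$

\medskip

{\bf Proof of Theorem \ref{main}, part 2).} Let $m_0=(\alpha/2,\beta)$,
so that $J_{m_0}=\Lambda\partial_x$. Regard $E$ and $F$ as functions of
$m=(u,a)\in L$ by setting $v=\Lambda^{-1}u\in V$ and $b=a$. Both are
rotation-invariant, and $dE=\xi=(v,b)$.

Let $g$ be a $K$-invariant function on $L$, with $dg=\eta=(w,c)$. By
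(\ref{EP}) it evolves according to
$g_t=-\langle m,[\xi,\eta]\rangle=-\{E,g\}_{LP}$. Since $w_x\in V$,
moving $u$ in the direction $\Lambda w_x$ moves $v$ in the direction
$w_x$. So (\ref{J}) and Proposition \ref{key} give
\begin{equation}\label{biham}
\{F,g\}_0=-\int\frac{\delta F}{\delta u}\,\Lambda w_x
=-D_{w_x}F=\langle m,[\xi,\eta]\rangle=\{E,g\}_{LP}.
\end{equation}
Thus the flow has Hamiltonian $-E$ for the first bracket and $-F$ for the
second.

When $\alpha=0$ we must also check that these expressions are defined on
$L/K$. The differential of a function on $L$ is determined only up to a
multiple of the rotation generator $\rho=(1,0)$, and the same is true of
the velocity. But for invariant $g$,
$$
\langle m,[\rho,dg]\rangle=\int u_xw=0,\qquad
\langle m_0,[\rho,dg]\rangle=0,
$$
so the ambiguity has no effect. Rotations preserve both brackets.
Consequently, the bracket of two invariant functions on $\vir^*$ is
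invariant, and its restriction to $L$ depends only on their restrictions.
Every invariant function on $L$ is such a restriction (subtract from $u$
its mean). Hence the Poisson pair descends to $L/K$, and (\ref{biham})
holds there.~~$\square$

\begin{rem}
The computation in Proposition \ref{key} works for any density
$\eps(v,v_x)$, quadratic or not. It stops at first order because $r_{xx}$
contains the extra term $w_xv_{xx}-v_xw_{xx}$. This agrees with the known
failure of the construction for $H^k$ metrics with $k\ge2$
\cite{ckl,ko}.

Integration by parts gives
$F=\int(\frac\alpha4v^3+\frac14v^2u+\frac a2v_x^2)$. Thus $-F$ is the
Hamiltonian in the arXiv version of \cite{km}, once the coefficient
$\alpha/3$ printed there is corrected to $\alpha/4$.
\end{rem}

\section{Poisson pairs of codimension two}

Fix a freezing point $(u,a)$ and write $J$ for its operator (\ref{J}).
The codimension of the pair is $1+d$, where $d$ is the codimension of
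$\operatorname{im}J$ in $C^\infty(S^1)$.

We use the Fredholm alternative \cite[Ch.~11]{cl}: if a linear
differential operator on $C^\infty(S^1)$ has smooth coefficients and its
leading coefficient has no zeros, then its image is the $L^2$-orthogonal
complement of the finite-dimensional kernel of its formal adjoint. As $J$
is skew-symmetric,
\begin{equation}\label{fred}
d=\dim\ker J\qquad\mbox{if $a\ne0$, or if $a=0$ and $u$ has no zeros.}
\end{equation}

{\bf Proof of Theorem \ref{main}, part 3).} {\it The case $a\ne0$.} If
$y$ solves (\ref{hill}), then
$$
J(y^2)=4uyy_x+u_xy^2-y\,(2ay_{xx})_x-3y_x\,(2ay_{xx})=0.
$$
So for any basis $y,z$ of solutions, $J$ annihilates $y^2$, $z^2$ and, by
polarization, $yz$. These products are linearly independent because $y/z$
is not constant. They therefore span the solutions of the third-order
equation $Jv=0$ on $\R$, and $\ker J$ consists of their $T$-invariant
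combinations. We may work over $\mathbb C$, which does not change the
dimension. There are three possibilities.
\begin{itemize}
\item $M$ has eigenvalues $\mu\ne\mu^{-1}$. Take eigenvectors $y,z$,
either real or conjugate to each other. Then $T$ multiplies $y^2,yz,z^2$
by $\mu^2,1,\mu^{-2}$, and $\mu^2\ne1$. So $\ker J$ is spanned by $e=yz$,
and $d=1$.
\item $M$ is a nontrivial Jordan block: $Ty=\pm y$, $Tz=\pm(z+y)$. Then
$T-1$ sends $y^2,yz,z^2$ to $0,\ y^2,\ y^2+2yz$. So $\ker J$ is spanned
by $e=y^2$, and $d=1$.
\item $M=\pm\mathrm{id}$. All three products are periodic, and $d=3$.
\end{itemize}

{\it The case $a=0$.} Wherever $u\ne0$ we have
\begin{equation}\label{root}
Jv=2\operatorname{sgn}(u)\,|u|^{1/2}\big(|u|^{1/2}v\big)_x .
\end{equation}
If $u$ has no zeros, then $\ker J$ is spanned by $e=|u|^{-1/2}$, and
$d=1$. If $u\equiv0$, then $d=\infty$.

Otherwise, let $I$ be a component of $\{u\ne0\}$. The function
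$|u|^{1/2}v$ vanishes at both ends of $I$, so it is monotone on $I$ only
if it is zero there. By (\ref{root}), an element of $\operatorname{im}J$
that does not change sign on $I$ must vanish on $I$. Choose a nonzero
bump function $\chi_I\ge0$ supported in each component $I$. By what was
just said, these functions are linearly independent modulo
$\operatorname{im}J$. So $d\ge2$ if there are at least two components.
If there is only one, then $u$ does not change sign, and $u_x(x_0)=0$ at
a zero $x_0$ of $u$. Then $\chi_I$ and all functions $Jv$ vanish at
$x_0$. Hence $1$ and $\chi_I$ are independent modulo
$\operatorname{im}J$, and again $d\ge2$.

\smallskip

We have shown that $d\ge1$, with equality precisely in the classes a),
b), c). The action (\ref{Ad}) clearly preserves class b). It preserves
the other two because the substitution
$y\mapsto y(\varphi)\varphi_x^{-1/2}$ commutes with $T$ and takes
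solutions of (\ref{hill}) to solutions for the transformed point. The
latter follows from
$(\varphi_x^{-1/2})_{xx}=-\frac12S(\varphi)\varphi_x^{-1/2}$.

Finally, $(\frac12,0)$ lies in class b). Hill's equation has the
solutions $\exp(\pm x/2)$ at $(\frac12,1)$ and the solutions $1,x$ at
$(0,1)$, so these points lie in a) and c), respectively.~~$\square$

\section{Appendix: Normal forms of the freezing points}

The vector field $e$ found above also supplies a coordinate in which the
freezing point is constant, as in Kirillov's approach \cite{kir}. Note
that $e$ has finitely many zeros, since nonzero solutions of (\ref{hill})
have isolated zeros. It has none in class b), and none when the
eigenvalues of $M$ are not real, since $y$ and $z=\bar y$ cannot vanish
together.

\begin{prop}\label{normal}
Let $(u,a)$ have codimension $2$, and let $e$ span $\ker J$. On each arc
where $e\ne0$ choose a coordinate $s$ with $s_x=1/|e|$. Then
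$$
u=\kappa s_x^2-aS(s),
$$
where the constant $\kappa$ is the same for all arcs and vanishes exactly
in class c).
\end{prop}

{\bf Proof.} We have $S(s)=-e_{xx}/e+e_x^2/(2e^2)$, so the claim concerns
the function
$$
\kappa=ue^2-aee_{xx}+\tfrac a2e_x^2 .
$$
It is quadratic in $e$, so we may use the generators from Section 5. In
class b) we get $\kappa=\pm1$. Otherwise $e=yz$, where the solutions
$y,z$ are independent in class a) and equal in class c). Then
$ae_{xx}=ue+2ay_xz_x$, and $\kappa=\frac a2(y_xz-yz_x)^2$. This is a
constant, and it vanishes only in class c).~~$\square$

\medskip

By (\ref{Ad}), the proposition says that in the coordinate $s$ the
freezing point is the constant $(\kappa,a)$. Rescaling $e$ multiplies
$\kappa$ by an arbitrary positive number. So, away from the zeros of $e$,
every point of codimension $2$ becomes a nonzero multiple of
$(\pm\frac12,1)$, $(\frac12,0)$ or $(0,1)$, according to its class. The
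minus sign occurs for nonreal eigenvalues, a case which \cite{km} also
includes in the CH class.

If $e$ has no zeros, the normal form is global. This gives the following
form of the correspondence between Poisson pairs and equations in
\cite[Corollary 6.4]{km}.

\begin{cor}
A Poisson pair of codimension $2$ whose field $e$ has no zeros is
isomorphic to the pair frozen at an admissible point $(\alpha/2,\beta)$.
The classes a), b), c) correspond to $\alpha\beta\ne0$, $\beta=0$ and
$\alpha=0$. The Lenard recursion that starts from the Casimir function
$h=\int u$ of $\{\,,\}_0$ begins with
$$
\{h,\cdot\}_{LP}=\{E,\cdot\}_0,\qquad\{E,\cdot\}_{LP}=\{F,\cdot\}_0
$$
(on $L/K$ if $\alpha=0$). It thus yields Equation (\ref{euler}), of CH,
KdV or HS type, respectively.
\end{cor}

{\bf Proof.} Normalize $e$ by $\int|e|^{-1}=2\pi$. Then $s$ is a
diffeomorphism of $S^1$, and the freezing point lies on the orbit of
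$m_0=(\kappa,a)=:(\alpha/2,\beta)$. The kernel of
$J_{m_0}=\Lambda\partial_x$ is one-dimensional, which is admissibility.
The first relation is the identity $J_m1=u_x=J_{m_0}v$, and the second is
(\ref{biham}).~~$\square$

\begin{rem}
If $e$ has zeros, the orbit contains no constant point, because constant
points are fixed by the field $\partial_x$. Theorem \ref{main} and
Proposition \ref{normal} cover these orbits too. Whether their global
dynamics resembles that of CH or HS is left open in
\cite[Remark 6.5]{km}, and we do not address it.
\end{rem}

\begin{thebibliography}{99}

\bibitem{am} A.~Alekseev and E.~Meinrenken, {\it On the coadjoint
Virasoro action}, arXiv:2211.06216.

\bibitem{arn} V.~Arnold, {\it Sur la g\'eom\'etrie diff\'erentielle des
groupes de Lie de dimension infinie et ses applications \`a
l'hydrodynamique des fluides parfaits}, Ann. Inst. Fourier {\bf16}
(1966), 319--361.

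\bibitem{bfp} J.~Balog, L.~Feh\'er and L.~Palla, {\it Coadjoint orbits of
the Virasoro algebra and the global Liouville equation}, Internat. J.
Modern Phys. A {\bf13} (1998), 315--362; arXiv:hep-th/9703045.

\bibitem{ch} R.~Camassa and D.~Holm, {\it An integrable shallow water
equation with peaked solitons}, Phys. Rev. Lett. {\bf71} (1993),
1661--1664.

\bibitem{cl} E.~Coddington and N.~Levinson, {\it Theory of Ordinary
Differential Equations}, McGraw-Hill, 1955.

\bibitem{ckl} A.~Constantin, B.~Kolev and J.~Lenells, {\it Integrability
of invariant metrics on the Virasoro group}, Phys. Lett. A {\bf350}
(2006), 75--80.

\bibitem{ga} C.~Gardner, {\it Korteweg--de Vries equation and
generalizations. IV}, J. Math. Phys. {\bf12} (1971), 1548--1551.

\bibitem{hs} J.~Hunter and R.~Saxton, {\it Dynamics of director fields},
SIAM J. Appl. Math. {\bf51} (1991), 1498--1521.

\bibitem{hz} J.~Hunter and Y.~Zheng, {\it On a completely integrable
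nonlinear hyperbolic variational equation}, Physica D {\bf79} (1994),
361--386.

\bibitem{km} B.~Khesin and G.~Misio\l ek, {\it Euler equations on
homogeneous spaces and Virasoro orbits}, Adv. Math. {\bf176} (2003),
116--144; arXiv:math/0210397.

\bibitem{kir} A.~Kirillov, {\it Infinite dimensional Lie groups: their
orbits, invariants and representations. The geometry of moments}, Lecture
Notes in Math. {\bf970}, Springer, 1982, 101--123.

\bibitem{ko} B.~Kolev, {\it Bi-Hamiltonian systems on the dual of the Lie
algebra of vector fields of the circle and periodic shallow water
equations}, arXiv:math-ph/0610001.

\bibitem{krm} A.~Kriegl and P.~Michor, {\it The Convenient Setting of
Global Analysis}, Amer. Math. Soc., 1997.

\bibitem{lp} V.~Lazutkin and T.~Pankratova, {\it Normal forms and versal
deformations for Hill's equation}, Funct. Anal. Appl. {\bf9} (1975),
306--311.

\bibitem{le} J.~Lenells, {\it The Hunter--Saxton equation describes the
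geodesic flow on a sphere}, J. Geom. Phys. {\bf57} (2007), 2049--2064.

\bibitem{max} H.~Maxfield, {\it A menagerie of Schwarzians: coadjoint
orbits of Virasoro and near-dS$_2$ quantum gravity}, arXiv:2603.18154.

\bibitem{mi} G.~Misio\l ek, {\it A shallow water equation as a geodesic
flow on the Bott--Virasoro group}, J. Geom. Phys. {\bf24} (1998),
203--208.

\bibitem{ob} B.~Oblak, {\it BMS Particles in Three Dimensions},
arXiv:1610.08526.

\bibitem{ok} V.~Ovsienko and B.~Khesin, {\it Korteweg--de Vries
superequation as an Euler equation}, Funct. Anal. Appl. {\bf21} (1987),
329--331.

\bibitem{seg} G.~Segal, {\it Unitary representations of some infinite
dimensional groups}, Comm. Math. Phys. {\bf80} (1981), 301--342.

\bibitem{tv} F.~T\i\u{g}lay and C.~Vizman, {\it Generalized
Euler--Poincar\'e equations on Lie groups and homogeneous spaces, orbit
invariants and applications}, Lett. Math. Phys. {\bf97} (2011), 45--60;
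arXiv:1008.4377.

\bibitem{wit} E.~Witten, {\it Coadjoint orbits of the Virasoro group},
Comm. Math. Phys. {\bf114} (1988), 1--53.

\end{thebibliography}

\end{document}
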